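\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}
\title[The isotropic $L_p$ dual Minkowski problem]{Uniqueness and multiplicity of solutions for the isotropic $L_p$ dual Minkowski problem in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Wan classified the solutions of the planar isotropic $L_p$ dual Minkowski problem for most exponents, and Tao recently settled the remaining ones. In this paper we treat dimensions $n\ge3$, that is, the equation
\begin{equation*}
u^{1-p}(u^2+|\nabla u|^2)^{\frac{q-n}{2}}\det(\nabla^2u+uI)=1\quad\text{on }\mathbb S^{n-1}.
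\end{equation*}
For $p>1$ we prove, with no symmetry assumption, that every solution is constant when $q\le p+n-1$, and that this bound is optimal. For $p<1$ we obtain a uniqueness range which is sharp to first order at $(p,q)=(1,n)$. We also show that the finiteness of the planar classification fails in every dimension $n\ge3$: along a segment of the line $q=2p+n-2$ there are infinitely many solutions. The proofs use a weighted integral inequality and a study of rotationally symmetric profiles.
\end{abstract}

\maketitle

\section{Introduction}

A Minkowski type problem asks which measures on the sphere arise from convex bodies by a given geometric construction. The $L_p$ dual Minkowski problem of Lutwak, Yang and Zhang \cite{LYZ18} is a two-parameter family of such problems. It includes the $L_p$ Minkowski problem ($q=n$) and the dual Minkowski problem of \cite{HLYZ16} ($p=0$). For constant data it is called isotropic, and takes the form
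\begin{equation}\label{1.1}
u^{1-p}(u^2+|\nabla u|^2)^{\frac{q-n}{2}}\det(\nabla^2u+uI)=1\quad\text{on }\mathbb S^{n-1}.
\end{equation}
By a solution we mean a positive $C^2$ function. The matrix $\nabla^2u+uI$ is positive definite at a minimum of $u$, and hence everywhere. So $u$ is the support function of a convex body, and it is smooth by elliptic regularity. For $p\ge q$ all solutions are constant \cite{HZ18,CL21}, and we assume $p<q$ throughout.

In the plane, Andrews \cite{And03} classified the solutions for $q=2$, and Liu and Lu \cite{LL22} studied $p=0$. Li and Wan \cite{LW22} treated general $(p,q)$, with only partial counts in some regions. Tao \cite{Tao26} has now determined the shape of the period function and the exact number of solutions for all $(p,q)$. Part of this classification reads as follows.

\begin{thm}[\cite{LW22,Tao26}]\label{Thm1.1}
Let $n=2$ and $(p,q)\ne(1,2),(-2,-1),(-2,2)$. Then Eq.\eqref{1.1} has finitely many solutions up to rotation. For $q-p\le4$, a non-constant solution exists exactly in the following cases:
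\begin{enumerate}
\item[(i)] $q-p<1$, $q>2p$ and $2q>p$;
\item[(ii)] $q-p>1$, and either $q<2p$ or $2q<p$.
\end{enumerate}
\end{thm}

Much less is known for $n\ge3$. Without symmetry assumptions, uniqueness was proved for $p\ge1$, $q\le n$, $(p,q)\ne(1,n)$ in \cite{CL21,LW23}, for $q=n$, $-n<p<1$ by Brendle, Choi and Daskalopoulos \cite{BCD17}, and for $-n<p\le-1$, $n-1\le q<n$ by Hu and Ivaki \cite{HI24}. See \cite{BCLS25,LL26,LW23} for further ranges close to the line $q=n$. Ivaki and Milman \cite{IM23} treated origin-centred solutions with $p\ge-n$, $q\le n$. In the other direction, Chen, Chen and Li \cite{CCL21} found non-constant even solutions in parts of the region $q-p>2n$.

In this paper we show that the lines $q=p+1$ and $q=2p$ of Theorem \ref{Thm1.1} are replaced in higher dimensions by
\[
q=p+n-1\qquad\text{and}\qquad q=2p+n-2 .
\]
They meet at $(1,n)$, where the solutions are the translated unit balls. Our first result requires no symmetry.

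\begin{thm}\label{Thm1.2}
Let $n\ge3$ and $p<q$. Then $u\equiv1$ is the only solution of Eq.\eqref{1.1} in each of the following cases.
\begin{enumerate}
\item[Case (1)] $p\ge1$, $q\le p+n-1$ and $(p,q)\ne(1,n)$.
\item[Case (2)] $\frac1n\le p<1$ and $q\le\dfrac{n-2+(n^2-2n+2)p}{2n-3-(n-2)p}$.
\item[Case (3)] $1-\delta<p<1$ and $n-q\ge k(1-p)$, where $k>2$ is arbitrary and $\delta=\delta(n,k)>0$.
\end{enumerate}
\end{thm}

To our knowledge, Case (1) is new for $q>n$, and Cases (2) and (3) are new. If one puts $n=2$, the bounds in Cases (1) and (2) become the sharp planar bounds $q\le p+1$ and $q\le2p$.

We call a solution \emph{rotational} if it depends only on the angle $\theta\in[0,\pi]$ with some axis. We call it \emph{monotone} if it is also non-constant and non-decreasing in $\theta$.

\begin{thm}\label{Thm1.3}
Let $n\ge3$ and $p<q$.
\begin{enumerate}
\item[Case (1)] If $p>1$, then a monotone solution exists if and only if
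\[p+n-1<q<2p+n-2.\]
\item[Case (2)] If $-n<p<1$, then there is $\delta>0$ such that a monotone solution exists whenever $n-1-\delta<q-p<n-1$.
\item[Case (3)] For every $k<2$, non-constant solutions exist for pairs $(p,q)$ arbitrarily close to $(1,n)$ with $p<1$ and $n-q\ge k(1-p)$.
\item[Case (4)] If $p\ge-n$, $q\le n$, $q-p\ge n-1$ and $(p,q)\ne(1,n),(-n,-1),(-n,n)$, then $u\equiv1$ is the only rotational solution.
\end{enumerate}
\end{thm}

Thus in Case (1) of Theorem \ref{Thm1.2} the bound on $q$ is optimal for every $p>1$, and the bound $p\ge1$ cannot be lowered. The constant $2$ in Case (3) of that theorem cannot be lowered either.

The first assertion of Theorem \ref{Thm1.1} has no counterpart in higher dimensions.

\begin{thm}\label{Thm1.4}
Let $n\ge3$, $q=2p+n-2$ and $1<q<1+2\sqrt{n-2}$. Then Eq.\eqref{1.1} has an infinite sequence of monotone solutions, no two of which are related by an orthogonal transformation. They converge uniformly to the support function of a ball having the origin on its boundary.
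\end{thm}

\begin{rem}
Theorem \ref{Thm1.4} applies to the isotropic dual Minkowski problem ($p=0$) with $q=n-2$ and $4\le n\le7$. In $\mathbb R^3$ it applies to $q=2p+1$ for all $0<p<1$.
\end{rem}

\begin{rem}
By Lemma \ref{Lem2.1}, each statement has a dual version with $(p,q)$ replaced by $(-q,-p)$. For example, uniqueness holds if $q\le-1$, $q-p\le n-1$ and $(p,q)\ne(-n,-1)$.
\end{rem}

\begin{rem}
These results fall short of a complete classification for $n\ge3$. We expect Case (4) of Theorem \ref{Thm1.3} to hold without rotational symmetry, but we have not proved this. We also do not claim that the bound in Case (2) of Theorem \ref{Thm1.2} is optimal.
\end{rem}

For uniqueness we combine two Minkowski type integral formulas. This approach goes back to Simon \cite{Sim67}, whose work inspired the treatment of $p\ge1$, $q\le n$ in \cite{LW23}. The new point is the choice of weights. Tuning weights so as to reach the first eigenvalue is modelled on the semilinear arguments of \cite{GS81,BV91}. Theorem \ref{Thm1.4} follows the spiralling mechanism of Joseph and Lundgren \cite{JL73}, in Lotka--Volterra variables of the kind used in \cite{BG10}.

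Section \ref{sec:2} contains the duality and the integral inequality. In section \ref{sec:3} we derive the equation for rotational profiles. In section \ref{sec:4} we study their monotonicity, and in section \ref{sec:5} their behavior as the minimum tends to zero. The theorems are proved in section \ref{sec:6}.

\section{Duality and an integral inequality}\label{sec:2}

From now on $n\ge3$, and we write
\[
N=n-1,\qquad \lambda=q-p>0,\qquad t=n-q,\qquad \varkappa=\frac{N-1}{N}.
\]
Put $W=\nabla^2u+uI$ and $\rho=(u^2+|\nabla u|^2)^{1/2}$. Then $\rho\nabla\rho=W\nabla u$, and Eq.\eqref{1.1} reads
\begin{equation}\label{2.1}
\det W=f:=u^{p-1}\rho^{t}.
\end{equation}

\begin{lem}[\cite{CHZ19}]\label{Lem2.1}
If the support function of $K$ solves Eq.\eqref{1.1} for $(p,q)$, then the support function of the polar body $K^*$ solves it for $(-q,-p)$.
\end{lem}

Given a solution $u$, define
\[
\kappa=f^{1/N},\qquad s=\frac{|\nabla u|^2}{\rho^2}\in[0,1),\qquad \beta=\frac{u\kappa}{\rho^2}=u^{\tilde p}\rho^{-\tilde q},
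\]
where $\tilde p=\frac{N-1+p}{N}$ and $\tilde q=\frac{N-1+q}{N}$.

\begin{lem}\label{Lem2.2}
Let $F>0$ be a Lipschitz function on $\mathbb S^{N}$ such that
\[
\nabla\log F=\alpha\nabla\log u-\mu\nabla\log\rho\quad\text{a.e.},
\]
where $\alpha,\mu$ are bounded functions and $\mu\le1$. Let $\gamma\in\mathbb R$, and put $e=F\rho^{-\gamma}\kappa^{1-N}$ and
\begin{equation}\label{2.2}
J=e\left[N\beta(1-\mu s)^{\frac1N}-N(1-s)+\alpha s\right]+N(1-s)-N\beta-\gamma\beta s.
\end{equation}
Then $\int_{\mathbb S^N}u^{-1}\rho^{\gamma+2}\kappa^{N-1}J\le0$.
\end{lem}

\begin{proof}
The matrix $P=I-\mu\rho^{-2}\nabla u\otimes\nabla u$ is positive definite with determinant $1-\mu s$. By the arithmetic-geometric mean inequality,
\begin{align*}
\dv(F\nabla u)&=F\left[\tr(PW)-Nu+\alpha\frac{|\nabla u|^2}{u}\right]\\
&\ge\frac{F\rho^2}{u}\left[N\beta(1-\mu s)^{\frac1N}-N(1-s)+\alpha s\right].
\end{align*}
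The cofactor matrix $fW^{-1}$ is divergence free, and $\tr W^{-1}\ge N/\kappa$. Hence
\begin{align*}
-\dv(\rho^\gamma fW^{-1}\nabla u)&=\rho^\gamma f\left[u\tr W^{-1}-N-\gamma s\right]\\
&\ge\frac{\rho^{\gamma+2}\kappa^{N-1}}{u}\left[N(1-s)-N\beta-\gamma\beta s\right].
\end{align*}
Add the two inequalities and integrate.
\end{proof}

For $p<1$ we shall take $e$ to be a function of $\beta$.

\begin{lem}\label{Lem2.3}
Let $p<1$, $q<n$ and $\frac{1-p}{t}\le\beta_1<1$. Let $e:(0,\infty)\to(0,1]$ be continuous and piecewise smooth, with $e=1$ on $[\beta_1,\infty)$, and put $m=\beta e'/e$. Suppose that on $(0,\beta_1)$ we have $\tilde qm\le1$ and
\begin{equation}\label{2.3}
e\left[N\beta(1-\tilde qm)^{\frac1N}+\tilde pm-\varkappa(1-p)\right]\ge(N-\varkappa t)\beta.
\end{equation}
Then $u\equiv1$ is the only solution.
\end{lem}

\begin{proof}
Apply Lemma \ref{Lem2.2} with $F=u^{\varkappa(p-1)}e(\beta)$ and $\gamma=-\varkappa t$. The function called $e$ there is then $e(\beta)$, and
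\[
\alpha=\tilde pm-\varkappa(1-p),\qquad\mu=\tilde qm.
\]
At a corner of $e$ either one-sided derivative may be used, because $\nabla\beta=0$ a.e.\ on a level set of $\beta$.

Where $\beta\ge\beta_1$ we get $J=\varkappa s\,(t\beta-1+p)\ge0$. For fixed $\beta<\beta_1$, the expression \eqref{2.2} is concave in $s\in[0,1]$. It equals $N(1-e)(1-\beta)\ge0$ at $s=0$, and it is nonnegative at $s=1$ by \eqref{2.3}. Therefore $J\ge0$, and Lemma \ref{Lem2.2} gives $J=0$ a.e.

At a minimum point of $u$ we have $W\ge uI$ and $\rho=u$, so $\beta\ge1>\beta_1$. Near such a point $J=0$ forces $\nabla u=0$. The set of minimum points is thus open and closed. Hence $u$ is constant, and $u\equiv1$ because $p\ne q$.
\end{proof}

\section{The profile equation}\label{sec:3}

For $u=u(\theta)$, the eigenvalues of $W$ are $w_1=u''+u$ and, with multiplicity $N-1$, $w_2=u+u'\cot\theta$. So Eq.\eqref{2.1} becomes
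\begin{equation}\label{3.1}
w_1w_2^{N-1}=f.
\end{equation}
A \emph{profile} is a solution of \eqref{3.1} on an interval, with $u>0$ and $w_2>0$. Equation \eqref{3.1} is invariant under $\theta\mapsto\pi-\theta$.

The meridian curve has coordinates
\[
r=u\sin\theta+u'\cos\theta=w_2\sin\theta,\qquad z=u\cos\theta-u'\sin\theta .
\]
We have $r'=w_1\cos\theta$ and $z'=-w_1\sin\theta$, and therefore
\begin{equation}\label{3.2}
(r^N)'=Nf\sin^{N-1}\theta\cos\theta,\qquad w_2'=(w_1-w_2)\cot\theta.
\end{equation}
Set
\[
T=\frac{u'}{u},\qquad L=\frac{\rho^2}{2u},\qquad y=\frac{w_1}{2L},\qquad D=2p+n-2-q .
\]
Then $f=u^{D/2}(2L)^{t/2}$, and differentiation gives
\begin{gather}
T'=(1+T^2)(y-1),\qquad\frac{\rho'}{\rho}=yT,\qquad\frac{L'}{L}=(2y-1)T,\label{3.3}\\
\frac{f'}{f}=(p-1+ty)T=\left(\frac D2+t\Big(y-\frac12\Big)\right)T.\label{3.4}
\end{gather}
We also use
\[
\Omega=(f-w_2^N)\sin^N\theta,\qquad \zeta=\arctan T-\frac{\pi-\theta}{2}.
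\]
The function $\Omega$ has the sign of $w_1-w_2$, and
\begin{equation}\label{3.5}
\Omega'=f'\sin^N\theta,\qquad\zeta'=y-\frac12=\frac{w_1-L}{2L}.
\end{equation}
Moreover,
\[
2(L-w_2)=u\left(T-\cot\tfrac\theta2\right)\left(T+\tan\tfrac\theta2\right),
\]
so $\zeta$ has the sign of $L-w_2$ wherever $u'\ge0$.

\begin{lem}\label{Lem3.1}
For each $a>0$ there is a unique maximal profile $u_a$ on a subinterval of $[0,\pi)$ which is $C^2$ up to $\theta=0$ and satisfies $u_a(0)=a$, $u_a'(0)=0$. On compact subintervals it depends smoothly on $a$ in the $C^2$ norm, and $w_1(0)=w_2(0)=a^{1-\lambda/N}$.
\end{lem}

\begin{proof}
Near $\theta=0$ the problem is equivalent to
\begin{gather}
u=\cos\theta\left(a+\int_0^\theta\frac{w_2\sin\tau}{\cos^2\tau}\,d\tau\right),\qquad u'=(w_2-u)\tan\theta,\label{3.6}\\
w_2^N=\frac{N}{\sin^N\theta}\int_0^\theta f\sin^{N-1}\tau\cos\tau\,d\tau.\label{3.7}
\end{gather}
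By \eqref{3.6}, $f$ is a smooth function of $(a,w_2)\in\mathbb R\times C[0,\delta]$, with Lipschitz constant $O(\delta^2)$ in $w_2$. For small $\delta$, \eqref{3.7} is therefore a contraction near the constant $a^{1-\lambda/N}$. Away from $\theta=0$ the equation is regular.
\end{proof}

At a pole we have $u''=u(u^{-\lambda/N}-1)$, and at an interior critical point $u''=u(u^{-\lambda}-1)$. By uniqueness, a critical point with $u=1$ forces $u\equiv1$. So the critical points of a non-constant profile are nondegenerate, with $u<1$ at minima and $u>1$ at maxima. In particular, a monotone solution satisfies
\begin{equation}\label{3.8}
u'>0\ \text{on }(0,\pi),\qquad u(0)<1<u(\pi).
\end{equation}

\section{Monotonicity of profiles}\label{sec:4}

\subsection{The case $-n\le p\le1$}$\ $

\begin{lem}\label{Lem4.1}
Let $p\ge-n$, $q\le n$ and $(p,q)\ne(-n,n)$. Then a non-constant rotational solution has no critical point in $(0,\pi)$.
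\end{lem}

\begin{proof}
By reflection, it suffices to exclude a first critical point $\theta_1\in(0,\frac\pi2]$. Put $H=u^{n+1}f=u^{p+n}\rho^{n-q}$. By \eqref{3.3}, $H'$ has the same strict sign as $u'$. Both sides of
\[
(r^Nz)'=H\left(u^{-n}\sin^N\theta\cos\theta\right)'
\]
equal $f\sin^{N-1}\theta\,(Nz\cos\theta-r\sin\theta)$. Integrating by parts, we obtain
\[
\int_0^{\theta_1}H'u^{-n}\sin^N\theta\cos\theta\,d\theta=\left.u^Nu''\sin^N\theta\cos\theta\,\right|_{\theta=\theta_1}.
\]
The left side has the strict sign of $u'$ on $(0,\theta_1)$. The right side is zero or has the opposite sign, a contradiction.
\end{proof}

\begin{lem}\label{Lem4.2}
Let $-n\le p\le1$, $\lambda\ge N$ and $(p,q)\ne(1,n),(-n,-1)$. Then there is no monotone solution.
\end{lem}

\begin{proof}
Suppose that $u$ is one. Put
\[
\sigma=\frac{1-p}{N+2}\in[0,1],\qquad E=\frac{w_1}{w_2},\qquad E_0=(1+T^2)^\sigma,\qquad Y=\log\frac E{E_0}.
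\]
Then $Y(0)=Y(\pi)=0$. From \eqref{3.2}--\eqref{3.4} and $T\cot\theta=y(1+T^2)/E-1$ we get
\[
TY'=T^2\left[-N\sigma+(N\sigma+N-\lambda)y\right]-N(E-1)\left(\frac{y(1+T^2)}{E}-1\right).
\]
Separating the value of the right side at $E=E_0$, we find
\begin{equation}\label{4.1}
TY'=-S-N(E-E_0)\left(\frac{w_2}{uE_0}-1\right),
\end{equation}
where
\[
S=N\left[1+\sigma T^2-(1+T^2)^\sigma\right]+Ny\left[1+(1-\sigma)T^2-(1+T^2)^{1-\sigma}\right]+(\lambda-N)yT^2 .
\]
By Bernoulli's inequality and the hypotheses, $S>0$ on $(0,\pi)$.

At the poles $w_2/(uE_0)=u^{-\lambda/N}$. By \eqref{3.8}, the last factor in \eqref{4.1} is positive near $0$ and negative near $\pi$. Near $0$ we therefore have $Y'<0$ wherever $Y\ge0$, and so $Y<0$ there. At any zero of $Y$ we have $Y'<0$, so $Y<0$ on all of $(0,\pi)$. Now \eqref{4.1} gives $Y'<0$ near $\pi$, which contradicts $Y(\pi)=0$.
\end{proof}

\subsection{The case $p>1$}$\ $

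\begin{lem}\label{Lem4.3}
If $p>1$ and $D\le0$, then there is no monotone solution.
\end{lem}

\begin{proof}
Suppose that $u$ is one. Here $t<0$ and $y(0)>1$, so $f'<0$ for small $\theta>0$ by \eqref{3.4}. Since $\Omega(0)=\Omega(\pi)=0$, the function $f'$ has a first zero $\theta_0\in(0,\pi)$, and $w_1<w_2$ on $(0,\theta_0]$. At a first zero of $\zeta$ we would have $w_1\ge L=w_2$. Hence $\zeta<0$ on $[0,\theta_0]$.

By \eqref{3.4}, $y(\theta_0)\le\frac12$ and $y'(\theta_0)\le0$. On the other hand,
\begin{equation}\label{4.2}
\frac{y'}{y}=\frac{f'}{f}+(1-2y)T+(N-1)\left(1-\frac{w_1}{w_2}\right)\cot\theta.
\end{equation}
Evaluating at $\theta_0$ gives $\theta_0\ge\frac\pi2$.

Let $[\theta_0,\theta_1]$ be the maximal interval starting at $\theta_0$ on which $y\le\frac12$. Then $\zeta(\theta_1)<0=\zeta(\pi)$. So $\theta_1<\pi$, and $w_1=L<w_2$ at $\theta_1$. Just to the right of $\theta_1$, all three terms in \eqref{4.2} are nonpositive wherever $y>\frac12$. Thus $y$ cannot exceed $\frac12$ there, contrary to the choice of $\theta_1$.
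\end{proof}

\begin{lem}\label{Lem4.4}
Let $t<0$, $D>0$ and $0<a<1$. Suppose that $u_a'$ has a first zero $\theta_a\in(0,\pi)$. Then on $[0,\theta_a]$,
\begin{equation}\label{4.3}
u_a\ge\sin^2\frac\theta2,\qquad\rho^2\le2u_a^{1+\nu},\qquad\text{where }\nu=\frac{D}{D+2\lambda}\in(0,1).
\end{equation}
\end{lem}

\begin{proof}
We first claim that $\zeta\le0$. Since $\zeta<0$ at $0$ and at $\theta_a$, a component $(\theta_1,\theta_2)$ of $\{\zeta>0\}$ would have $w_2=L$ at both ends. By \eqref{3.5}, $\Omega(\theta_1)\ge0\ge\Omega(\theta_2)$. At any point of $[\theta_1,\theta_2]$ where $\Omega\le0$ we have $w_1\le w_2\le L$. Then $y\le\frac12$, and $\Omega'>0$ by \eqref{3.4}. So $\Omega>0$ on $(\theta_1,\theta_2]$, a contradiction. This proves the claim.

The claim says that $T\le\cot\frac\theta2$, so $u_a/\sin^2\frac\theta2$ is non-increasing. As $u_a(\theta_a)>1$, the first estimate follows.

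The claim also gives $w_2\ge L$. Wherever $L'>0$ we have $w_1>L$, and hence
\[
L^N<f\le u_a^{D/2}L^{t/2}.
\]
Since $2N-t=D+2\lambda$, this means $L<u_a^\nu$. Now $L(0)=a/2<a^\nu$ and $u_a$ is increasing. Therefore $L\le u_a^\nu$ throughout, which is the second estimate.
\end{proof}

\section{Asymptotic behavior on the line $q=2p+n-2$}\label{sec:5}

In this section $D=0$ and $1<q<1+2\sqrt{N-1}$. Then $0<t<N$, $\lambda=N-\frac t2$ and $f=(2L)^{t/2}$. Equation \eqref{3.1} has the solution
\[
u_*=L_*(1-\cos\theta)\quad\text{on }(0,\pi],\qquad L_*=2^{t/(2N-t)},
\]
for which $w_1=w_2=L=L_*$. It is the support function of a ball with the origin on its boundary.

We introduce
\[
A=\frac{2L}{w_2}=\frac{1+T^2}{1+T\cot\theta},\qquad B=\frac{w_1}{w_2}=\frac{u^{-\lambda}(1+T^2)^{t/2}}{(1+T\cot\theta)^N}.
\]
Thus $T$ solves $T^2-AT\cot\theta+1-A=0$. We work on the branch where $T$ is the larger root, that is,
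\[
\theta T=\Psi(\theta,A):=\frac12\left(A\theta\cot\theta+\sqrt{(A\theta\cot\theta)^2+4(A-1)\theta^2}\right).
\]
For $A$ in a compact subset of $(0,\infty)$ and small $\theta$, the function $\Psi$ is smooth and positive, and $\Psi(0,A)=A$. On this branch $(u,u')\mapsto(A,B)$ is a diffeomorphism onto its image for each fixed $\theta$. With a dot denoting $d/d\log\theta$, we obtain from \eqref{3.2} and \eqref{3.3}
\begin{equation}\label{5.1}
\begin{split}
\dot A/A&=\Psi\cdot(2B/A-1)-(B-1)\,\theta\cot\theta,\\
\dot B/B&=\tfrac t2\Psi\cdot(2B/A-1)-N(B-1)\,\theta\cot\theta.
\end{split}
\end{equation}
The profile $u_*$ lies on this branch and corresponds to the stationary solution $(2,1)$.

\begin{lem}\label{Lem5.1}
There are $\xi_0>0$ and a compact rectangle $\mathcal K\subset(0,1)\times(0,\infty)$ with the following property. For all small $a$, the profile $u_a$ exists and increases on $[0,\xi_0\sqrt a]$. At $\theta=\xi_0\sqrt a$ it lies on the above branch, with $(A,B)\in\mathcal K$.
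\end{lem}

\begin{proof}
Put $\xi=\theta/\sqrt a$ and $R=r/\sqrt a$. We let $C$ denote constants independent of $a$. As long as $\xi\le1$ and $R\le1$, \eqref{3.6} gives $a/2\le u\le3a$, and so $|z|\le Ca$. Since $2L=(r^2+z^2)/u$, we get
\[
C^{-1}R^2\le 2L\le C(R^2+a).
\]
By \eqref{3.2},
\[
C^{-1}\xi^{N-1}R^t\le\frac{d}{d\xi}R^N\le C\xi^{N-1}(R^N+a^{N/2})^{t/N}.
\]
As $t<N$, integration yields
\[
C^{-1}\xi^N\le R^{N-t}\le C\xi^N+a^{(N-t)/2}.
\]
Fix $\xi_0<\frac14$ with $C\xi_0^N<\frac12$. For small $a$ the bound $R<1$ then persists, and $u_a$ exists up to $\xi_0$. It increases there because it stays below $1$.

At $\xi_0$, the quantity $R$ is bounded below, and as $a\to0$,
\[
w_2=(1+o(1))\frac R{\xi_0},\qquad 2L=(1+o(1))\frac{aR^2}{u}.
\]
Hence $A$ and $B=(2L)^{t/2}w_2^{-N}$ stay in compact subsets of $(0,\infty)$, and $A\le3\xi_0<1$. Finally, $T=(r-u\sin\theta)/(u\cos\theta)\to\infty$, while the product of the two roots is $1-A<1$. So $T$ is the larger root.
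\end{proof}

\begin{lem}\label{Lem5.2}
There are $\theta_1>0$ and affine coordinates centred at $(2,1)$ with the following property. For all small $a$, the profile $u_a$ exists and increases on $[0,\theta_1]$. The point $(A,B)(\theta_1)$ has polar coordinates $(\varrho(a),\vartheta(a))$ which are continuous in $a$ and satisfy
\[
0<\varrho(a)\to0,\qquad\vartheta(a)\to\infty\qquad\text{as }a\to0.
\]
\end{lem}

\begin{proof}
At $\theta=0$, the system \eqref{5.1} becomes the Lotka--Volterra system
\begin{equation}\label{5.2}
\dot A=A\left[(B-1)-(A-2)\right],\qquad\dot B=-B\left[\tfrac t2(A-2)+(q-1)(B-1)\right].
\end{equation}
Volterra's function $V=\frac t2(A-2\log A)+B-\log B$ has compact sublevel sets in the open quadrant, and along \eqref{5.2},
\[
\dot V=-\tfrac t2(A-2)^2-(q-1)(B-1)^2 .
\]
Hence $(2,1)$ attracts $\mathcal K$ uniformly.

The linearization at $(2,1)$ has trace $-(q+1)$ and determinant $q+N-1$. Its discriminant $(q-1)^2-4(N-1)$ is negative. In suitable affine coordinates it therefore reads $\dot\varrho=-\frac{q+1}{2}\varrho$, $\dot\vartheta=\omega>0$. The vector field of \eqref{5.1} is smooth and vanishes at $(2,1)$ for every $\theta$. So there are $\varrho_0,\theta_1>0$ such that along \eqref{5.1},
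\begin{equation}\label{5.3}
\dot\varrho\le-\frac\varrho2,\qquad\dot\vartheta\ge\frac\omega2\qquad\text{for }0<\varrho\le\varrho_0,\ \theta\le\theta_1.
\end{equation}
For the same reason, $|\dot\vartheta|$ is bounded when $(A,B)$ stays in a compact set and $\theta$ is small.

Choose $\tau_0$ such that the flow of \eqref{5.2} at time $\tau_0$ maps $\mathcal K$ into $\{\varrho<\varrho_0\}$. By Lemma \ref{Lem5.1} and continuous dependence, for small $a$ the orbit of $u_a$ stays in a fixed compact set for $\xi_0\sqrt a\le\theta\le e^{\tau_0}\xi_0\sqrt a$, and ends in $\{\varrho<\varrho_0\}$. By uniqueness it never meets $(2,1)$.

Fix a continuous branch of $\vartheta$ on $\mathcal K$ and continue it along the orbits. This angle is continuous in $a$ and changes by a bounded amount during the initial interval. After that, \eqref{5.3} holds for a logarithmic time which tends to infinity as $a\to0$. Since $T>0$ on our branch, $u_a$ is increasing.
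\end{proof}

\section{Proofs of Theorems \ref{Thm1.2}, \ref{Thm1.3} and \ref{Thm1.4}}\label{sec:6}

\subsection{Proof of Theorem \ref{Thm1.2}}$\ $

\emph{Case (1).} Put $\sigma=\frac{\varkappa(p-1)}{N+2}\ge0$, and apply Lemma \ref{Lem2.2} with
\[
F=u^{N\sigma},\qquad\alpha=N\sigma,\qquad\mu=0,\qquad\gamma=N\sigma-\varkappa(N-\lambda).
\]
Since $N-\lambda-t=p-1$, we have $e=(\rho/u)^{2\sigma}=(1-s)^{-\sigma}$. With $x=s/(1-s)$, formula \eqref{2.2} becomes
\[
J=N\beta\left[(1-s)^{-\sigma}-1-\sigma s\right]+N(1-s)e\left[(1+x)^{-\sigma}-1+\sigma x\right]+\varkappa(N-\lambda)\beta s.
\]
Both brackets are nonnegative by convexity, and $\lambda\le N$. As $(p,q)\ne(1,n)$, we have $\sigma>0$ or $\lambda<N$. So $J>0$ wherever $s>0$. Lemma \ref{Lem2.2} gives $\nabla u\equiv0$, and hence $u\equiv1$.

\smallskip
\emph{Case (2).} Here $0<q<n$. Take
\[
\beta_1=\frac{1-p}{t},\qquad m=\min\{1,1/\tilde q\},\qquad e=(\beta/\beta_1)^m\ \text{ for }\beta<\beta_1.
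\]
Then $e\ge\beta/\beta_1$ on $(0,\beta_1)$, and $N-\varkappa t>0$. So \eqref{2.3} holds provided $\tilde pm-\varkappa(1-p)\ge(N-\varkappa t)\beta_1$, that is,
\begin{equation}\label{6.1}
\tilde pm\ge N\beta_1 .
\end{equation}
This inequality also gives $\beta_1<1$. For $q\ge1$, \eqref{6.1} reads
\[
(n-2+p)(n-q)\ge(n-1)(1-p)(n-2+q),
\]
which is the assumed bound on $q$. For $q\le1$ we have $m=1$ and $t\ge N$, so $N\beta_1\le1-p\le\tilde p$ because $p\ge\frac1n$. Lemma \ref{Lem2.3} applies in both situations.

\smallskip
\emph{Case (3).} We may assume $k<4N$. Let $\varepsilon=1-p$ be small. If $t>4N\varepsilon$, then \eqref{6.1} holds, since $\tilde p\ge\frac12$ and $m\ge\frac12$. So assume $k\varepsilon\le t\le4N\varepsilon$. Then $\tilde p=1+O(\varepsilon)$ and $\tilde q=2+O(\varepsilon)$. Put
\[
\beta_1=\frac1k,\qquad\beta_2=\frac1{4N},\qquad M=\frac{N+2}{1-2\beta_1},\qquad g=(\beta_1/\beta)^M,
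\]
and define
\[
e=\exp\big(\varepsilon(1-g)\big)\ \text{ on }[\beta_2,\beta_1],\qquad e=e(\beta_2)(\beta/\beta_2)^{1/\tilde q}\ \text{ on }(0,\beta_2].
\]
On $[\beta_2,\beta_1]$ we have $m=\varepsilon Mg$, and the left side of \eqref{2.3} minus the right side equals
\[
m(1-2\beta)-N\beta\varepsilon(g-1)-\varkappa\varepsilon+\varkappa t\beta+O(\varepsilon^2)\ge\varepsilon g+O(\varepsilon^2)>0.
\]
On $(0,\beta_2)$ we have $e\ge(1-O(\varepsilon))4N\beta$, and the bracket in \eqref{2.3} equals $\frac12+O(\varepsilon)$. So \eqref{2.3} holds there as well, and Lemma \ref{Lem2.3} applies. \qed

\subsection{Proof of Theorem \ref{Thm1.3}}$\ $

\emph{Case (1).} Necessity follows from Theorem \ref{Thm1.2} and Lemma \ref{Lem4.3}. For sufficiency, let $\lambda>N$ and $D>0$, so that $t<0$. Let $\mathcal C$ be the set of $a\in(0,1)$ for which $u_a'$ has a zero in $(0,\pi)$, and denote the first such zero by $\theta_a$. These zeros are simple, so $\mathcal C$ is open.

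We first show that $\mathcal C$ is nonempty. Let $v=-\partial_au_a|_{a=1}$ and $g=v'/\sin\theta$. Then $g(0)=\lambda/N$, and linearizing the first identity in \eqref{3.5} gives
\[
(g'\sin^{N+1}\theta)'=(N-\lambda)\,g\sin^{N+1}\theta .
\]
If $g\ge0$ on $(0,\pi)$, then $g'\le-c\sin^{-N-1}\theta$ near $\pi$ for some $c>0$, and so $g\to-\infty$. This is absurd. Thus $v'<0$ somewhere, and all $a<1$ close to $1$ belong to $\mathcal C$.

Next we show that $a_*:=\inf\mathcal C$ is positive. For $a\in\mathcal C$, \eqref{4.3} gives $(u_a^{(1-\nu)/2})'\le1$, and therefore
\[
\sin^{1-\nu}\frac\theta2\le u_a^{(1-\nu)/2}\le a^{(1-\nu)/2}+\theta\qquad\text{on }[0,\theta_a].
\]
Since $u_a(\theta_a)>1$, we have $\theta_a\ge\frac12$ when $a$ is small. But the displayed inequality fails at a fixed small $\theta$ as $a\to0$. So $a_*>0$, and $a_*\notin\mathcal C$ by openness.

Take $a_j\in\mathcal C$ with $a_j\to a_*$ and $\theta_{a_j}\to\bar\theta$. We have $\bar\theta>0$ because $u_{a_*}''(0)>0$. By \eqref{4.3}, the functions $u,\rho,f$ for these profiles lie between positive constants on $[0,\theta_{a_j}]$. For $\theta\le\frac\pi2$, \eqref{3.7} shows that $w_2^N$ is an average of values of $f$. For $\frac\pi2\le\theta\le\theta_{a_j}$, \eqref{3.2} gives
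\[
w_2^N\sin^N\theta=u(\theta_{a_j})^N\sin^N\theta_{a_j}+N\int_\theta^{\theta_{a_j}}f\sin^{N-1}\tau\,|\cos\tau|\,d\tau,
\]
so $w_2^N$ is an average of $u(\theta_{a_j})^N$ and values of $f$. Hence $w_1$ and $w_2$ also lie between positive constants.

It follows that $u_{a_*}$ exists on $[0,\bar\theta)$ with the same bounds. If $\bar\theta<\pi$, it extends past $\bar\theta$ with $u_{a_*}'(\bar\theta)=0$, contrary to $a_*\notin\mathcal C$. So $\bar\theta=\pi$, and $u_{a_*}'>0$ on $(0,\pi)$. As $\theta\to\pi$ we have $r=w_2\sin\theta\to0$, hence $u'\to0$, and $f$ has a limit. Integrating \eqref{3.2} from $\pi$ shows that $w_2$, and then $w_1$, tends to $f(\pi)^{1/N}$. Thus $u_{a_*}$ defines a $C^2$ monotone solution on the sphere.

\smallskip
\emph{Case (2).} Fix $p$, and consider the map
\[
(q,u)\mapsto\log\det W-(p-1)\log u-(n-q)\log\rho
\]
on rotational functions near $1$ in $C^{2,1/2}(\mathbb S^N)$. It vanishes at $u\equiv1$, where its linearization in $u$ is $\Delta+q-p$. At $q=p+N$ the kernel is spanned by $\cos\theta$, and the range is the orthogonal complement of $\cos\theta$.

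The Crandall--Rabinowitz theorem \cite{CR71} gives solutions $u_\varepsilon=1-\varepsilon\cos\theta+o(\varepsilon)$ in $C^2$, with exponents $q(\varepsilon)$ continuous in $\varepsilon$ and $q(0)=p+N$. For small $\varepsilon>0$ these solutions are monotone, so $q(\varepsilon)<p+N$ by Lemma \ref{Lem4.2}. The values $q(\varepsilon)$ therefore cover an interval $(p+N-\delta,p+N)$.

\smallskip
\emph{Case (3).} Fix $b\in(0,1)$. Let $u_0=1-b\cos\theta$, and let $\rho_0$ be the corresponding function $\rho$. We seek a solution $u=u_0+\varepsilon v$ for $p=1-\varepsilon$ and $q=n-\ell\varepsilon$, where $v\in C^{2,1/2}$ is rotational and orthogonal to $\cos\theta$. The equation is
\[
\varepsilon^{-1}\log\det\left(I+\varepsilon(\nabla^2v+vI)\right)+\log u-\ell\log\rho=0,
\]
and its left side extends smoothly to $\varepsilon=0$. There it reads
\[
(\Delta+N)v+\log u_0-\ell\log\rho_0=0 .
\]
Since $\rho_0$ is strictly increasing in $\theta$, we have $\int_{\mathbb S^N}\cos\theta\log\rho_0\ne0$. So this affine equation in $(v,\ell)$ has an invertible linear part, and its solution has
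\[
\ell=\ell(b)=\frac{\int_{\mathbb S^N}\cos\theta\log u_0}{\int_{\mathbb S^N}\cos\theta\log\rho_0}.
\]
The implicit function theorem gives non-constant solutions for small $\varepsilon>0$, with $\ell\to\ell(b)$ as $\varepsilon\to0$. As $b\to1$ we have $\rho_0^2=1-2b\cos\theta+b^2\to2(1-\cos\theta)$, and so $\ell(b)\to2$ by dominated convergence. It remains to choose $b$ with $\ell(b)>k$.

\smallskip
\emph{Case (4).} The hypotheses imply $-n\le p\le1$. By Lemma \ref{Lem4.1}, a non-constant rotational solution is monotone, possibly after reversing the axis. Lemma \ref{Lem4.2} excludes this. \qed

\subsection{Proof of Theorem \ref{Thm1.4}}$\ $

Let $\theta_1$ be as in Lemma \ref{Lem5.2}, and put $v_c(\theta)=u_c(\pi-\theta)$. For $c_*=2L_*$ we have $v_{c_*}=u_*$. So for $c$ near $c_*$, the profile $v_c$ is defined and increasing on $[\theta_1,\pi]$, and is regular at $\pi$.

The function $\partial_cv_c|_{c=c_*}$ solves a linear second order equation and equals $1$ at $\pi$. Hence its Cauchy data at $\theta_1$ do not vanish. Thus $c\mapsto(A,B)[v_c](\theta_1)$ is a smooth curve through $(2,1)$ with nonzero velocity. For $c$ slightly larger than $c_*$, it is a polar graph $\vartheta=\Gamma(\varrho)$ with $\Gamma$ bounded and continuous.

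By Lemma \ref{Lem5.2}, the continuous function $\vartheta(a)-\Gamma(\varrho(a))$ tends to infinity as $a\to0$. It therefore lies in $2\pi\mathbb Z$ along a strictly decreasing sequence $a_j\to0$. For each $j$ there is $c_j$ such that $u_{a_j}$ and $v_{c_j}$ have the same Cauchy data at $\theta_1$, and $c_j\to c_*$. Together the two profiles form a monotone solution of Eq.\eqref{1.1}.

The minima $a_j$ of these solutions are distinct, so no two of them are related by an orthogonal transformation. Since $c_j\to c_*$, they converge to $u_*$ on compact subsets of $(0,\pi]$. They are positive and monotone, and $u_*(0)=0$, so the convergence is uniform on $[0,\pi]$. \qed

\end{document}
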